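# Hausdorff limits and limit measures of definable families in nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterzil and Starchenko determined when a one-parameter o-minimal family of subsets of a unipotent group $G$ converges to the whole of a nilmanifold $G/\Gamma$ and of all its finite covers. We characterize all the Hausdorff limits of definable families, for any number of parameters and any discrete subgroup $\Gamma$, with bounds independent of $\Gamma$. We prove the corresponding structure theorem for limit measures, and we strengthen the Peterzil–Starchenko criterion from density to equidistribution. We also show that, although each limit is definable, the set of limits need not be.

## 1. Introduction

"Definable" refers to a fixed o-minimal expansion of the real field, with parameters. Let $G$ be a real unipotent group, with coordinates given by $\log:G\to\mathfrak g$.

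For a discrete subgroup $\Gamma$, let $\pi=\pi_\Gamma:G\to G/\Gamma$ be the projection. A connected closed subgroup $H$ is *rational* if $H\cap\Gamma$ is a lattice in $H$. Then $m_H$ denotes the $H$-invariant probability measure on $\pi(H)$. If $\Gamma$ is a lattice, $L^\Gamma$ is the smallest rational subgroup containing $L$.

Limits of sets are Kuratowski limits of their closures. When $G/\Gamma$ is compact, these are Hausdorff limits.

### Previous results

Peterzil and Starchenko [PS3] ask for the possible limits of $\pi(F_s)$ when $(F_s)_{s\in S}$ is a definable family. Their main theorem attaches to a family $(F_t)_{t>0}$ finitely many subgroups $L_i\supseteq[G,G]$ such that, for every lattice $\Gamma$:

- If some $L_i^\Gamma=G$, the family *converges strongly*: $\pi_{\Gamma_0}(F_t)\to G/\Gamma_0$ as $t\to\infty$, for every finite-index $\Gamma_0\le\Gamma$.
- Otherwise, for some such $\Gamma_0$, all limits at infinity are proper subsets.

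As they note, this does not identify the limits. They identify them for abelian $G$ and polynomial dilations without constant term, where the limits are the projections of a definable family. They have also announced in lectures a description for general families in tori [PS4]. I claim no priority for the torus case of Theorem A.

Constant families are treated in [PS1, PS2] for lattices, and in [DS] for discrete subgroups of $\mathbb R^n$. The case of trivial $\Gamma$ is the classical definability of Hausdorff limits [MS, D3].

For measures, equidistribution criteria are known for polynomial dilations of curves [BF, KSS]. They are also known for single curves definable in polynomially bounded structures [PS2]; see [BSX] for other homogeneous spaces.

### New results

**Theorem A (Hausdorff limits).**

1. *Let $\mathcal F=(F_s)_{s\in S}$ be a definable family of subsets of $G$ of dimension at most $d$. There are an integer $N$ and a definable family $\mathcal C$, depending only on $\mathcal F$, with the following property. For every discrete subgroup $\Gamma$, every sequence in $S$ has a subsequence $(s_n)$ such that*
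$$\pi_\Gamma(F_{s_n})\longrightarrow\bigcup_{i=1}^k\pi_\Gamma(C_iH_i).$$
*Here $k\le N$, each $H_i$ is rational, $C_i\in\mathcal C$, $\dim C_i\le d$, and $C_iH_i$ is closed. Moreover, for every finite-index $\Gamma_0\le\Gamma$ there are $\gamma_i\in\Gamma$ such that*
$$\pi_{\Gamma_0}(F_{s_n})\longrightarrow\bigcup_{i=1}^k\pi_{\Gamma_0}(C_iH_i\gamma_i).$$

2. *Conversely, let $d\geq1$. Every closed set $\bigcup_{i=1}^k\pi_\Gamma(C_iH_i)$, with $H_i$ rational and $C_i$ definable of dimension at most $d$, equals $\lim_{t\to\infty}\pi_\Gamma(F_t)$ for some definable family with $\dim F_t\le d$.*

The connected closed subgroups of $G$ form a definable family. Hence all limits of $\mathcal F$, for all $\Gamma$, are projections of members of **one** definable family of closed subsets of $G$.

**Theorem B (limit measures).** *Let $\Omega\subseteq\mathbb R^d$ be open and let $f_s:\Omega\to G$, $s\in S$, be a definable family of maps. For every lattice $\Gamma$, every sequence in $S$ has a subsequence $(s_n)$ for which there are*

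- *disjoint definable open sets $\Omega_1,\dots,\Omega_k$ covering $\Omega$ up to a null set,*
- *rational subgroups $H_1,\dots,H_k$, and*
- *a definable map $c:\Omega\to G$,*

*such that for every absolutely continuous probability measure $\nu$ on $\Omega$,*
$$(\pi\circ f_{s_n})_*\nu\longrightarrow\sum_{i=1}^k\int_{\Omega_i}c(x)_*m_{H_i}\,d\nu(x).$$
*The number $k$ is bounded, and the $\Omega_i$ and $c$ lie in fixed definable families, independently of $\Gamma$ and of the sequence.*

**Theorem C (strong convergence is equidistribution).** *Let $(F_t)_{t>0}$ be a definable family of nonempty subsets of $G$, and let $r=\dim G/[G,G]$. There are connected closed subgroups $L_1,\dots,L_m\supseteq[G,G]$ and definable families of maps $f_{i,t}:(0,1)^r\to F_t$ such that, for every lattice $\Gamma$, the following are equivalent. Here $\Gamma_0$ ranges over the finite-index subgroups of $\Gamma$.*

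- (a) *$L_i^\Gamma=G$ for some $i$.*
- (b) *For some $i$ and all $\Gamma_0$, the measure $(\pi_{\Gamma_0}\circ f_{i,t})_*\mathrm{Leb}$ tends to Haar measure as $t\to\infty$.*
- (c) *The family converges strongly to $G/\Gamma$.*
- (d) *There is $\varepsilon>0$ such that, for all $\Gamma_0$, some limit at infinity of $\pi_{\Gamma_0}(F_t)$ has normalized Haar measure at least $\varepsilon$.*

Theorem C contains both parts of the main theorem of [PS3], which we do not use. The new condition is (b). None of our theorems assumes polynomial boundedness.

Theorem A does not list which members of $\mathcal C$ occur for a given family. Our last result shows that no definable list exists in general.

**Theorem D.** *There are a five-dimensional two-step nilmanifold and a strictly increasing family of closed annuli $Z_\lambda$ in it, $0<\lambda\le\frac14$, with the following property. For every nonempty compact $E\subseteq[\frac18,\frac14]$, there is a polynomial dilation of a line segment, without constant term, whose limits at infinity contained in $Z_{1/4}$ are exactly the $Z_\lambda$ with $\lambda\in E$.*

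*If $E$ is a Cantor set, the set of limits at infinity is not the set of projections of a definable family.*

Thus the dilation theorem of [PS3] does not extend to nonabelian groups.

The two main tools are an equidistribution criterion (Proposition 3.2) and a uniform finiteness theorem (Proposition 4.2).

## 2. Preliminaries

We use cell decomposition, definable choice and uniform finiteness freely [D1]. Sets or maps are *uniformly definable* if they belong to one definable family.

### Nilmanifolds

Let $\Lambda$ be a lattice in a unipotent group $H$. A *rational character* is a continuous homomorphism $\chi:H\to\mathbb R$ with $\chi(\Lambda)=\mathbb Z$. We use the following classical facts [AGH, CG, Ra].

**(N1)** A discrete subgroup of a unipotent group is finitely generated and is a lattice in its Zariski closure. Lattices are Zariski dense.

**(N2)** The rational subgroups of $H$ form a countable family, which depends only on the commensurability class of $\Lambda$. This family is closed under intersections, and contains the centre and the kernels of rational characters.

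If $J$ is rational and normal, then $\Lambda$ projects to a lattice in $H/J$, and rational subgroups of $H/J$ have rational preimages. If also $J\ne H$, some rational character vanishes on $J$.

**(N3)** If $M$ is the smallest rational subgroup containing $\exp(\mathbb Rw)$, the flow of $\exp(tw)$ on $M/(M\cap\Lambda)$ is minimal and uniquely ergodic.

### The ultrapower

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$ and put ${}^*\mathbb R=\mathbb R^{\mathbb N}/\mathcal U$. Write $\mathcal O$ for its finite elements, $\operatorname{st}$ for the standard part, and $\approx$ for infinitesimal closeness. "Saturation" means countable saturation for internal sets. The standard part of an internal set is closed.

A set is *∗-definable* if it is a fibre $A_s$, with $s\in{}^*S$, of the extension of a definable family.

A *pair formula* may use the o-minimal language, with symbols for all definable functions and real constants. It may also use a predicate for $\mathbb R$ and the function $\operatorname{st}$, set equal to $0$ outside $\mathcal O$. The structure $({}^*\mathbb R,\mathbb R,\operatorname{st})$ is a tame pair, so the following hold.

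**(T1)** Every pair formula is equivalent to a quantifier-free one [DL].

**(T2)** For every pair formula $\phi(x,y)$, the sets $\{x\in\mathbb R^n:\phi(x,b)\}$, with $b\in{}^*\mathbb R^m$, are uniformly definable. Definability holds in every tame pair [D3, Proposition 8.1], and uniformity follows by compactness.

**(T3)** If $A$ is ∗-definable, then $\dim\operatorname{st}(A)\le\dim A$ [D2]. Here and below, the standard part of a set is that of its nearstandard points.

**Lemma 2.1.** *A uniformly definable sequence $w_n:X\to\mathbb R$ has a subsequence converging pointwise in $[-\infty,\infty]$. The limit lies in a definable family depending only on the original family.*

*Proof.* We use a standard connection with finite VC dimension; compare [Si]. Suppose there is no such subsequence. Rosenthal's dichotomy [Ro], applied to $\arctan w_n$, gives $a<b$ and a subsequence along which every finite pattern of conditions $w_n(x)<a$ or $w_n(x)>b$ is realized by some $x$. This is impossible, because definable families have finite VC dimension.

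If $w_{s_n}$ converges pointwise, its limit is $x\mapsto\operatorname{st}w_{[s_n]}(x)$, with values $\pm\infty$ where appropriate. Now apply (T2). ∎

**Lemma 2.2.** *For every pair formula $\phi(x,y)$, with $x$ a single variable, there is $N$ such that, for every $b$, if $\phi({}^*\mathbb R,b)$ meets only countably many cosets of $\mathcal O$, then it meets at most $N$.*

*Proof.* Apply (T1) and name the values of all occurrences of $\operatorname{st}$ by new real variables. This puts $\phi$ in the form $\exists z\in\mathbb R^l\,\psi(x,y,z)$. Here $\psi$ is a Boolean combination of o-minimal formulas and conditions $f(x,y,z)\in\mathcal O$, with $f$ definable. We have used that $t\in\mathbb R$ means $\operatorname{st}t=t$, and that $t\approx0$ means $t=0$ or $1/t\notin\mathcal O$.

By the monotonicity theorem, $W_z=\psi({}^*\mathbb R,b,z)$ is a union of at most $N_1$ convex sets, with $N_1$ independent of $b$ and $z$. A convex set meeting two cosets of $\mathcal O$ meets uncountably many. Under our hypothesis, therefore, each $W_z$ with $z\in\mathbb R^l$ meets at most $N_1$ cosets.

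It follows that the equivalence relation $W_z+\mathcal O=W_{z'}+\mathcal O$ on $\mathbb R^l$ has countably many classes. By (T2) and definable choice, it has a transversal in a fixed definable family. A countable definable set is finite, so this transversal has size at most some $N_2$ independent of $b$. Take $N=N_1N_2$. ∎

## 3. Equidistribution and Theorem B

In the next two statements, $\Lambda$ is a lattice in a unipotent group $H$. The first adapts to measures an argument with generic conjugates from [PS2, PS3].

**Lemma 3.1.** *Let $\lambda$ be a probability measure on $H/\Lambda$. Suppose that, for every proper rational normal subgroup $J$, the image of $\lambda$ in $H/J\Lambda$ is invariant under a nontrivial one-parameter subgroup of $H/J$. Then $\lambda=m_H$.*

*Proof.* We use induction on $\dim H$, and may assume $H\neq1$. Then $\lambda$ is invariant under some $\exp(\mathbb Rv)$ with $v\ne0$.

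Let $M$ be the smallest rational subgroup whose Lie algebra contains $\operatorname{Ad}(H)v$. It is normalized by $\Lambda$, hence normal by Zariski density. So its intersection $Z$ with the centre is a nontrivial rational subgroup. By induction, $\lambda$ projects to Haar measure on $H/Z\Lambda$.

Call $g\in H$ *generic* if $\operatorname{Ad}(g^{-1})v$ lies in the Lie algebra of no proper rational subgroup of $M$. The nongeneric elements form a countable union of proper algebraic subsets. This union is Haar-null and right $Z\Lambda$-invariant. Therefore $g$ is generic for $\lambda$-almost every $g\Lambda$.

For generic $g$, (N3) shows that the orbit
$$\exp(tv)g\Lambda=g\exp\bigl(t\operatorname{Ad}(g^{-1})v\bigr)\Lambda$$
equidistributes for $g_*m_M$. This measure is $Z$-invariant. Averaging $\lambda$ along the flow gives $\lambda=\int g_*m_M\,d\lambda(g\Lambda)$, so $\lambda$ is $Z$-invariant. A $Z$-invariant measure with Haar projection to $H/Z\Lambda$ is Haar measure. ∎

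**Proposition 3.2.** *Let $\Omega\subseteq\mathbb R^d$ be open and let $f_n:\Omega\to H$ be uniformly definable. Suppose that, for every rational character $\chi$,*
$$|\chi f_n(x)-\chi f_n(x')|\to\infty\quad\text{locally in measure on }\Omega^2.\tag{3.1}$$
*Then for every $\Psi\in L^1(\Omega;C(H/\Lambda))$,*
$$\int_\Omega\Psi(x,f_n(x)\Lambda)\,dx\longrightarrow\int_\Omega\int\Psi(x,y)\,dm_H(y)\,dx.$$

*Proof.* Linear combinations of functions $1_B(x)\psi(y)$, with $B\subseteq\Omega$ a compact box, are dense in this space. So we may assume that $\Omega$ is a bounded box.

It suffices to find, inside any subsequence, a further subsequence with the stated limit. We may therefore assume that (3.1) holds almost everywhere for each of the countably many $\chi$.

*The case $d=1$.* Pass to a subsequence along which the images of Lebesgue measure under $x\mapsto(x,f_n(x)\Lambda)$ converge. Disintegrate the limit as $\int\delta_x\otimes\lambda_x\,dx$. By density, the convergence holds for all test functions in $L^1(\Omega;C(H/\Lambda))$. It remains to show that almost every $\lambda_x$ satisfies the hypothesis of Lemma 3.1.

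Fix one of the countably many proper rational normal subgroups $J$. Let $g_n$ be the projection of $f_n$ to $H/J$, and put $\xi_n=g_n'g_n^{-1}\in\operatorname{Lie}(H/J)$.

Given $T>0$, divide $\Omega$, apart from finitely many points, into at most $\kappa$ open intervals on each of which:

- $g_n$ is $C^2$ and $|\xi_n|$ is monotone;
- either $|\xi_n|\le T$ throughout, or $|\xi_n|>T$ throughout.

By o-minimality, $\kappa$ can be chosen independently of $n$ and $T$.

The total length of the intervals with $|\xi_n|\le T$ tends to zero. Otherwise, along a subsequence, one of them contains a fixed interval. A rational character $\chi$ vanishing on $J$ would then have $(\chi f_n)'$ uniformly bounded there, contradicting (3.1).

Put $v_n=\xi_n/|\xi_n|$, using a fixed unit vector where this is undefined. By Lemma 2.1 we may assume $v_n\to v$ pointwise, with $|v|=1$.

For smooth $\psi$ on $H/J\Lambda$, write $D_w\psi(y)=\frac d{dt}\psi(\exp(tw)y)|_{t=0}$. Let $y_n(x)$ be the image of $f_n(x)$ in $H/J\Lambda$. On any subinterval $I'$ of one of our intervals with $|\xi_n|>T$, integration by parts gives
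$$\left|\int_{I'}D_{v_n(x)}\psi(y_n(x))\,dx\right|
=\left|\int_{I'}\frac{(\psi\circ y_n)'(x)}{|\xi_n(x)|}\,dx\right|\le\frac{3\|\psi\|_\infty}{T}.$$
Sum over the pieces of an arbitrary interval $I\subseteq\Omega$. Let $n\to\infty$ and then $T\to\infty$. Writing $\bar\lambda_x$ for the image of $\lambda_x$ in $H/J\Lambda$, we obtain
$$\int_I\int D_{v(x)}\psi\,d\bar\lambda_x\,dx=0.$$
Thus, for almost every $x$, the inner integral vanishes for all $\psi$ in a countable $C^1$-dense set. So $\bar\lambda_x$ is invariant under $\exp(\mathbb Rv(x))$. Lemma 3.1 gives $\lambda_x=m_H$ almost everywhere.

*General $d$.* By Fubini's theorem and polar coordinates, there is a direction $e$ such that the divergence in (3.1) holds, for all $\chi$, at $(x,x+te)$ for almost every admissible $(x,t)$. The case $d=1$ therefore applies on almost every line parallel to $e$. Integrate over these lines and use dominated convergence. ∎

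### Proof of Theorem B

We prove the stronger assertion that, for all $\Psi\in L^1(\Omega;C(G/\Gamma))$,
$$\int_\Omega\Psi(x,\pi f_n(x))\,dx\longrightarrow\sum_i\int_{\Omega_i}\int\Psi(x,c(x)y)\,dm_{H_i}(y)\,dx.\tag{3.2}$$
We allow the domains to vary in the family, while the sequence $f_n$ has a common open domain $\Omega$. By induction on $j$, we prove the assertion and its uniformity for all families and all sequences taking values in a rational subgroup $H$ of dimension at most $j$. The case $j=0$ is trivial.

By Lemma 2.1, we may assume that $\ell(\log f_n(x)-\log f_n(x'))$ converges in $[-\infty,\infty]$ for all $x,x'\in\Omega$ and $\ell\in\mathfrak g^*$. Write $x\sim_\ell x'$ if the limit is finite. These equivalence relations form a definable family. Put
$$K(x)=\{\ell\in\mathfrak g^*: x\text{ is interior to its }\sim_\ell\text{-class}\}.$$
This is a linear subspace. Considering a basis shows that $K(x)\subseteq K(x')$ for $x'$ near $x$.

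Up to a null set, decompose $\Omega$ into open cells on which $\dim K(x)$ is constant. By the uniformity in Lemma 2.1, the cells are bounded in number and uniformly definable. We treat each cell $\Omega'$ in turn.

On $\Omega'$, the space $K(x)$ is locally constant, hence equal to a fixed $K$. If $\ell\in K$, connectedness shows that $\Omega'$ lies in one $\sim_\ell$-class. If $\ell\notin K$, each class meets $\Omega'$ in a definable set without interior, hence in a null set.

Every rational character of $H$ has the form $\ell\circ\log|_H$. If none has this form with $\ell\in K$, Proposition 3.2 gives (3.2) on $\Omega'$, with subgroup $H$ and $c=1$.

Otherwise, take such a character $\chi$ with $\ell\in K$. Choose $\delta\in H\cap\Gamma$ with $\chi(\delta)=1$ and a point $x_0\in\Omega'$. Put
$$b_n=\lfloor\chi f_n(x_0)\rfloor,\qquad\beta_n=\chi f_n-b_n.$$
The functions $\beta_n$ are pointwise bounded on $\Omega'$. By Lemma 2.1, we may assume that they converge pointwise to a real-valued definable function $\beta$. With $\delta^u=\exp(u\log\delta)$, write
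$$f_n(x)=\delta^{\beta_n(x)}\,\tilde f_n(x)\,\delta^{b_n}.$$
Then $\tilde f_n$ takes values in the smaller rational subgroup $\ker\chi$. These maps lie in a definable family depending only on the original one, since the cell, $\delta$, $\ell$ and $b_n$ can be treated as parameters. By induction, a subsequence of $\tilde f_n$ satisfies (3.2), with some map $\tilde c$.

Now $\pi f_n(x)=\delta^{\beta_n(x)}\pi\tilde f_n(x)$. By dominated convergence,
$$\Psi(x,\delta^{\beta_n(x)}y)\longrightarrow\Psi(x,\delta^{\beta(x)}y)\quad\text{in }L^1(\Omega';C(G/\Gamma)).$$
So $f_n$ satisfies (3.2) on $\Omega'$ with $c=\delta^\beta\tilde c$. All the data lie in fixed definable families. Set $c=1$ on the remaining null set. ∎

## 4. Flats and uniform finiteness

A *flat* in ${}^*\mathbb R^n$ is a set
$$E=a+{}^*V+\mathcal O^n,$$
where $a\in{}^*\mathbb R^n$ and $V\le\mathbb R^n$ is a real subspace, the *direction* of $E$.

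Two flats are either disjoint or meet in a flat whose direction is the intersection of their directions. A proper subflat has a direction of smaller dimension. Hence the finite unions of flats are the closed sets of a Noetherian topology.

Flats are irreducible in this topology. Indeed, given finitely many proper subflats of $E$, choose $v\in V$ outside their directions and an infinite $\tau$. Each subflat contains at most one of the points $a+j\tau v$, $j\in\mathbb N$.

Write $\operatorname{fl}(A)$ for the closure of $A$ in this topology. Its finitely many maximal flats are the *components* of $A$. For a real subspace $V$, the topology induced on ${}^*V$ is its own flat topology. In Lemma 4.1, "dense" refers to this topology.

Let $B_\rho$ be the closed ball of radius $\rho$ about $0$. Write $Q_Rx\,\phi(x)$ for "$\phi$ holds throughout some closed interval of length $R$". For a tuple $v=(v_1,\dots,v_k)$ of independent real vectors, consider the first-order condition
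$$\operatorname{Box}(A,a,v,\rho,R):\qquad Q_Rx_k\cdots Q_Rx_1\ \Bigl[a+\sum_i x_iv_i\in A+B_\rho\Bigr].$$
The interval for $x_i$ may depend on $x_{i+1},\dots,x_k$.

We say that $A$ *fills* $E$ if there are $a\in E$, a basis $v$ of the direction of $E$, and a real $\rho$ such that this condition holds for every real $R>0$. For $A$ in a definable family, this is expressed by a pair formula.

**Lemma 4.1.** *The components of a ∗-definable set $A$ are exactly the maximal flats that it fills.*

*Proof.* It suffices to prove that filled flats lie in $\operatorname{fl}(A)$, and that components are filled.

*Filled flats lie in $\operatorname{fl}(A)$.* By overspill, the Box condition holds for an infinite $R$. An interval of length $R$ meets infinitely many cosets of $\mathcal O$. Also, a closed set containing infinitely many codimension-one subflats of a flat contains that flat. Apply these two observations successively to $x_1,\dots,x_k$.

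*Components are filled.* We first prove a claim, using a version of the $\mu$-stabilizer of [PS2, PS3].

**Claim.** Let $V$ be a Euclidean space of dimension $k$. Let $p$ be an ultrafilter on the ∗-definable subsets of ${}^*V$, all of whose members are dense. Then $V$ has a basis $v$ such that $\operatorname{Box}(X,0,v,k,R)$ holds for all $X\in p$ and all real $R>0$.

This is trivial for $k=0$. For $k>0$, consider the set
$$P=\bigcap_{X\in p}\operatorname{st}(X-X)\subseteq V.$$
It is symmetric and closed in the Euclidean topology. We have
$$w\in P\iff X-w+B_\varepsilon\in p\ \text{ for all }X\in p\text{ and real }\varepsilon>0.\tag{4.1}$$
For the implication from right to left, note that $X-w+B_\varepsilon$ then meets $X$ for every $\varepsilon$. For the converse, if $X-w+B_\varepsilon\notin p$, then $X'=X\setminus(X-w+B_\varepsilon)$ belongs to $p$ and $w\notin\operatorname{st}(X'-X')$. By (4.1), $P$ is closed under addition, so it is a closed subgroup.

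Every $X\in p$ contains a cell belonging to $p$. This cell is definably connected and, being dense, contains two points at infinite distance. So $\operatorname{st}(X-X)$ meets every sphere about $0$. By compactness of spheres, so does $P$. Thus $P$ is not discrete, and it contains a line $\mathbb Rv_1$ with $|v_1|=1$.

Let $\operatorname{pr}$ be the orthogonal projection onto $v_1^\perp$. The image of $p$ under $\operatorname{pr}$ again consists of dense sets. Let $v_2,\dots,v_k$ be the basis given for it by induction. For $X\in p$ and real $R>0$, the set
$$X_R=\{x:x+tv_1\in X+B_1\text{ for all }t\in{}^*[0,R]\}$$
contains $\bigcap_{j=0}^{\lceil R\rceil}(X-jv_1+B_{1/2})$. So it belongs to $p$, by (4.1).

Every $y\in\operatorname{pr}(X_R)+B_{k-1}$ satisfies $Q_Rx_1[y+x_1v_1\in X+B_k]$. The inductive conclusion for $\operatorname{pr}(X_R)$ now proves the claim.

Let $E_j=a_j+{}^*V_j+\mathcal O^n$ be the components of $A$. By saturation, there is a real $\rho$ with
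$$A\subseteq\bigcup_j(a_j+{}^*V_j+B_\rho).\tag{4.2}$$
The set $A'=\{x\in{}^*V_j:a_j+x\in A+B_\rho\}$ is dense in ${}^*V_j$. Otherwise, $E_j$ could be replaced in the cover of $A$ by finitely many proper subflats.

By irreducibility, the nondense ∗-definable subsets of ${}^*V_j$ form an ideal. Hence $A'$ belongs to an ultrafilter as in the claim. The claim gives $\operatorname{Box}(A,a_j,v,\rho+\dim V_j,R)$ for all real $R>0$. ∎

For ∗-definable $D\subseteq{}^*\mathbb R^m\times{}^*\mathbb R^n$, a point $c\in\mathbb R^m$ and an open ball $U\subseteq\mathbb R^m$, put
$$D[c]=\{y:\exists x\approx c,\ (x,y)\in D\},\qquad D(U)=\{y:\exists x\in{}^*U,\ (x,y)\in D\}.$$

**Proposition 4.2.** *For every sufficiently small ball $U$ containing $c$,*
$$\operatorname{fl}(D[c])=\operatorname{fl}(D(U)).\tag{4.3}$$
*Moreover, for every definable family $(D_s)_{s\in S}$ there is $N_0$ such that, for each $s\in{}^*S$, at most $N_0$ flats in total occur as components of the sets $D_s[c]$, $c\in\mathbb R^m$.*

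*Proof.* Let $U_j$ be the open ball of radius $1/j$ about $c$. By saturation, $D[c]=\bigcap_jD(U_j)$. The set $\operatorname{fl}(D[c])$ is a countable union of ∗-definable sets. By saturation again, it contains some $D(U_j)$. This proves (4.3).

Fix $s$. We may take $U$ in (4.3) to have rational centre and radius. So the collection $\mathcal E_s$ of all components of all the sets $D_s[c]$ is countable.

Encode a flat by a pair $(a,\Pi)$, where $\Pi$ is the real matrix of the orthogonal projection onto the complement of its direction. The flat is then $\{y:\Pi(y-a)\in\mathcal O^n\}$.

By Lemma 4.1 and (4.3), membership in $\mathcal E_s$ is expressed by one pair formula in $(a,\Pi,s)$. It says that there is a real $c$ such that, for all sufficiently small real balls $U$ about $c$, the flat is maximal among those filled by $D_s(U)$.

By (T2), the matrices $\Pi$ that occur form a countable set in a fixed definable family. Their number is therefore bounded independently of $s$.

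For each such $\Pi$, every coordinate of $\Pi a$ meets only countably many cosets of $\mathcal O$ as the flat ranges over $\mathcal E_s$. Lemma 2.2 bounds the number of these cosets uniformly. Together with $\Pi$, these cosets determine the flat. ∎

We now connect flats with equidistribution. Let $\Lambda$ be a lattice in a unipotent group $H$, and let $\alpha:H\to\mathbb R^r$ be the abelianization map.

Call a subspace $V\le\mathbb R^r$, or a flat with direction $V$, *thin* if some rational character vanishes on $\alpha^{-1}(V)$. Equivalently, $\alpha^{-1}(V)^\Lambda\ne H$. This depends only on the commensurability class of $\Lambda$.

**Lemma 4.3.** *Fix $v$, $\rho$ and a definable family $(A_s)$ of subsets of $H$. Consider the real parameters $(s,R)$ for which $\operatorname{Box}(\alpha(A_s),a,v,\rho,R)$ holds for some $a$. There is a definable family of maps $f_{s,R}:(0,1)^r\to A_s$, independent of $\Lambda$, such that*
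$$(\pi_\Lambda\circ f_{s_n,R_n})_*\mathrm{Leb}\to m_H$$
*whenever the span of $v$ is not thin and $R_n\to\infty$.*

*Proof.* By definable choice, select $a$, then the left endpoints of the successive intervals, and finally a point of $A_s$. This gives $f=f_{s,R}$ with
$$\Bigl|\alpha f(u)-a-\sum_{i=1}^k\bigl(Ru_i+b_i(u_{i+1},\dots,u_k)\bigr)v_i\Bigr|\le\rho.$$
The variables $u_{k+1},\dots,u_r$ are unused.

Let $\chi=\ell\circ\alpha$ be a rational character. Since the span of $v$ is not thin, there is a least $i$ with $\ell(v_i)\ne0$. With the other variables fixed, $\chi f(u)$ is within $\|\ell\|\rho$ of an affine function of $u_i$ with slope $R\ell(v_i)$. Hence
$$\sup_b\mathrm{Leb}\{u:|\chi f(u)-b|\le T\}\le\frac{2(T+\|\ell\|\rho)}{R|\ell(v_i)|}.$$
This gives (3.1) when $R_n\to\infty$. Apply Proposition 3.2. ∎

**Corollary 4.4.** *If $A\subseteq{}^*H$ is ∗-definable and $\alpha(A)$ has a component that is not thin, then $\operatorname{st}\pi_\Lambda(A)=H/\Lambda$.*

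*Proof.* Write $A=[A_n]$. By Lemma 4.1 and overspill, the Box condition for that component holds with an infinite $R=[R_n]$.

If the conclusion fails, a fixed nonempty open set misses $\pi_\Lambda(A_n)$ for $\mathcal U$-almost all $n$. Among these indices, choose a sequence along which the Box condition holds and $R_n\to\infty$. This contradicts Lemma 4.3. ∎

## 5. Proof of Theorem A

### Part 1

Given a sequence $(s_n)$, put $X=F_{[s_n]}\subseteq{}^*G$. For a finite-index subgroup $\Gamma_0\le\Gamma$, write
$$\pi_0=\pi_{\Gamma_0},\qquad Z_0=\operatorname{st}\pi_0(X).$$
Then $Z_0$ is the $\mathcal U$-limit of the closures of $\pi_0(F_{s_n})$, in the compact metrizable space of closed subsets of $G/\Gamma_0$. There are only countably many $\Gamma_0$, so one subsequence converges to $Z_0$ for all of them.

We compute the sets $Z_0$ from a finite tree that does not depend on $\Gamma_0$.

**Nodes.** A node is a pair $(H,\gamma)$ with $H$ rational and $\gamma\in{}^*\Gamma$. It *captures* $x\in X$ if $x=gh\gamma$ with $g\in{}^*G$ finite and $h\in{}^*H$.

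Fix an inner product on $\mathfrak g$. Realize the abelianization $\alpha_H$ as $\log$ followed by the orthogonal projection onto $\mathfrak h\cap[\mathfrak h,\mathfrak h]^\perp$. Attach to the node the set
$$D=\{(g,\alpha_H(h)):g\in{}^*G,\ h\in{}^*H,\ gh\gamma\in X\}.$$
Treat $\mathfrak h$ and $\gamma$ as parameters ranging over all subalgebras and all group elements. Then all these sets $D$ are fibres of one definable family, depending only on $\mathcal F$.

By Proposition 4.2, at most $N_0=N_0(\mathcal F)$ flats occur as components of the sets $D[c]$, $c\in G$. Let $\Theta$ be the union of those that are thin for the lattice $H\cap\Gamma$, and put
$$Y=\{c\in G:D[c]\not\subseteq\Theta\}.$$
Flats are irreducible, and subflats of thin flats are thin. So $c\in Y$ exactly when $D[c]$ has a component that is not thin.

The set $Y$ has the following properties.

- It lies in a definable family depending only on $\mathcal F$. This follows from (T2), since $\Theta$ is a union of at most $N_0$ flats.
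- It is closed. If $D[c]\subseteq\Theta$, then (4.3) gives a ball $U\ni c$ with $D(U)\subseteq\Theta$, and this ball misses $Y$.
- It is right $H$-invariant, since $D[ch]=D[c]-\alpha_H(h)$ for $h\in H$.
- It has dimension at most $d+\dim H$. This follows from (T3), since $Y\subseteq\operatorname{st}(X\gamma^{-1}\,{}^*H)$.

By definable choice, $Y=CH$ for a set $C$ of coset representatives with $\dim C\le d$. The sets $C$ lie in a definable family $\mathcal C$ depending only on $\mathcal F$.

**Children.** For each of the thin flats $E$ making up $\Theta$, choose a rational character $\chi$ of $H$ witnessing thinness. Choose $\delta\in H\cap\Gamma$ with $\chi(\delta)=1$.

On $\{h\in{}^*H:\alpha_H(h)\in E\}$, the character $\chi$ takes values in one coset $b+\mathcal O$, and we may take $b\in{}^*\mathbb Z$. Every such $h$ can be written as
$$h=\delta^{\chi(h)-b}\,h'\,\delta^b,\qquad h'\in{}^*(\ker\chi),\tag{5.1}$$
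where the first factor is finite. Declare $(\ker\chi,\delta^b\gamma)$ to be a child of $(H,\gamma)$.

Take as root the node $(H_{\rm root},1)$, where $H_{\rm root}$ is the Zariski closure of $\Gamma$. Dimensions decrease along branches, so the tree has at most
$$N=1+N_0+\dots+N_0^{\dim G}$$
nodes.

Now fix $\Gamma_0$. For each node $(H,\gamma)$, choose $\gamma^0\in\Gamma$ with $\gamma\in\gamma^0\,{}^*\Gamma_0$. We claim that
$$Z_0=\bigcup_{\text{nodes}}\pi_0(Y\gamma^0).\tag{5.2}$$
This proves Part 1. In the proof of (5.2), put $\Lambda=H\cap\gamma^0\Gamma_0(\gamma^0)^{-1}$. This is a finite-index subgroup of $H\cap\Gamma$, and it fixes the point $\pi_0(\gamma^0)=\pi_0(\gamma)$.

**The inclusion $\supseteq$.** Let $c\in Y$, and let $U$ be a small ball about $c$. Put
$$A=\{h\in{}^*H:{}^*Uh\gamma\cap X\ne\emptyset\}.$$
By (4.3), $\alpha_H(A)=D(U)$ has a component that is not thin. By Corollary 4.4, $A$ contains an element $h=\epsilon\lambda$ with $\epsilon\approx1$ and $\lambda\in{}^*\Lambda$.

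Take $g\in{}^*U$ with $gh\gamma\in X$. Then $\pi_0(gh\gamma)=g\epsilon\,\pi_0(\gamma^0)$, so $Z_0$ meets $\pi_0(\overline U\gamma^0)$. Since $Z_0$ is closed and $U$ is arbitrarily small, $\pi_0(c\gamma^0)\in Z_0$.

**The inclusion $\subseteq$.** Let $x\in X$ with $\pi_0(x)$ nearstandard. Then the root captures $x$. Choose a deepest node $(H,\gamma)$ that captures it. Write $x=gh\gamma$ accordingly, and put $c=\operatorname{st}g$.

We have $\alpha_H(h)\in D[c]$. If $c\notin Y$, then $\alpha_H(h)\in\Theta$, and (5.1) shows that a child captures $x$. Hence $c\in Y$.

Since $H/\Lambda$ is compact, we can write $h=h_0\lambda$ with $h_0\in{}^*H$ finite and $\lambda\in{}^*\Lambda$. Then
$$\operatorname{st}\pi_0(x)=\pi_0\bigl(c\operatorname{st}(h_0)\gamma^0\bigr)\in\pi_0(Y\gamma^0).$$
This proves (5.2).

### Part 2

By cell decomposition and finite unions, it suffices to obtain $\overline{\pi(CH)}$ as a limit when $C$ is a cell.

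Choose $v\in\mathfrak h$ outside the Lie algebras of the countably many proper rational subgroups of $H$. By (N3), the flow of $\exp(tv)$ on the compact set $\pi(H)$ is minimal. So, for every $\varepsilon>0$, all sufficiently long orbit segments are $\varepsilon$-dense in $\pi(H)$.

If $C$ is a point, take $F_t=C\exp(\mathbb Rv)$. Otherwise, some coordinate function $\varphi:C\to\mathbb R$ is an open map, and we take
$$F_t=\{c\exp(t\varphi(c)v):c\in C\}\subseteq CH.$$
In both cases $\dim F_t\le d$, and the first case is immediate.

In the second case, let $U$ be a neighbourhood in $C$ of a point $c_0$. As $t\to\infty$, the set $t\varphi(U)$ contains intervals whose lengths tend to infinity. Since $U$ is arbitrarily small, each point of $\pi(c_0H)$ is a limit of points of $\pi(F_t)$. Hence $\pi(F_t)\to\overline{\pi(CH)}$. ∎

## 6. Proof of Theorem C

Let $\alpha:G\to\mathbb R^r$ be the abelianization, and fix a positive infinite $\tau$. Let $V_1,\dots,V_m$ be the directions of the components of $\alpha(F_\tau)$, listed with repetitions. Put $L_i=\alpha^{-1}(V_i)$.

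By o-minimality, a definable condition with real parameters that holds at $\tau$ holds for all large real $t$. So Lemma 4.1 gives, for each $i$, a basis $v$ of $V_i$ and a real $\rho$ with the following property: for every $R$, the condition
$$\exists a\ \operatorname{Box}(\alpha(F_t),a,v,\rho,R)$$
holds for all large $t$.

This condition is preserved when $R$ decreases. Let $R(t)$ be half the supremum of those $R\le t$ for which it holds. Then $R(t)$ is definable and tends to infinity. For large $t$, let $f_{i,t}$ be the map $f_{t,R(t)}$ of Lemma 4.3. For the remaining $t$, choose constant maps definably.

Lemma 4.3 gives (a)⇒(b). Haar measure has full support, so (b)⇒(c). The implication (c)⇒(d) is trivial.

For (d)⇒(a), we use a covering argument like that of [PS3]. Suppose (a) fails, and choose rational characters $\chi_i$ vanishing on $L_i$. By (4.2), there is a real $T$ such that, for all large $t$,
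$$F_t\subseteq\bigcup_{i=1}^m\chi_i^{-1}(I_{i,t})$$
for some closed intervals $I_{i,t}$ of length $T$.

For an integer $q\geq 1$, put $\Gamma_0=\{\gamma\in\Gamma:\chi_i(\gamma)\in q\mathbb Z\text{ for all }i\}$. Each $\chi_i$ induces a map $G/\Gamma_0\to\mathbb R/q\mathbb Z$ preserving normalized Haar measure. Every limit at infinity lies in the union of the preimages of $m$ arcs of length at most $T$. So its measure is at most $mT/q$. Since $q$ is arbitrary, (d) fails. ∎

## 7. Proof of Theorem D

Let $G=\mathbb R\times\mathbb R^2\times\mathbb R^2$, with multiplication
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),$$
and let $\Gamma=\mathbb Z^5$. For $0\le\lambda\le\frac14$, put
$$W_\lambda=\{(x,0,(0,\zeta)):x\in\mathbb R,\ 0\le\zeta\le\lambda\},\qquad Z_\lambda=\pi(W_\lambda).$$
For a real number $\theta$, put $y_t=(t,\theta t)$ and
$$F_t=\{(x,y_t,xy_t):0\le x\le t^3\}
=\exp\{(t^3u,\ y_t,\ \tfrac12t^3u\,y_t):0\le u\le1\}.$$
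Thus $F_t=\exp(M_t([0,1]\times\{1\}))$, where $M_t$ is a polynomial matrix without constant term. This is a polynomial dilation in the sense of [PS3].

**The limits inside $Z_{1/4}$.** Over the disc $|y|<\frac12$, the nilmanifold has product coordinates $(x\bmod1,\ y,\ z\bmod\mathbb Z^2)$. If $y_t=(q,p)+\eta$ with $p,q\in\mathbb Z$, right multiplication by $(0,-(q,p),0)$ gives
$$\pi(F_t)=\pi\{(x,\eta,x\eta):0\le x\le t^3\}.\tag{7.1}$$

Suppose that $t_n\to\infty$ and $\pi(F_{t_n})\to Z\subseteq Z_{1/4}$. Then we can take $\eta_n\to0$. The segment from $0$ to $t_n^3\eta_n$ lies within $o(1)$ of $(\{0\}\times[0,\frac14])+\mathbb Z^2$. Being connected, it lies within $o(1)$ of $\{0\}\times[0,\frac14]$.

So, along a subsequence, $t_n^3\eta_n\to(0,\lambda)$ for some $\lambda\in[0,\frac14]$. By (7.1), $Z=Z_\lambda$. The corresponding integers satisfy
$$q^3(q\theta-p)\to\lambda,\qquad q\to\infty.\tag{7.2}$$
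Conversely, if (7.2) holds along some sequence, then (7.1) with $t=q$ gives the limit $Z_\lambda$.

**Choice of $\theta$.** Choose $\lambda_k\in E$ such that the cluster set of $(\lambda_{2k})$ is $E$. Define the continued fraction $\theta=[0;a_1,a_2,\dots]$, with convergents $p_k/q_k$, recursively by
$$a_{k+1}=\lceil q_k^2/\lambda_k\rceil.$$
Then
$$q_k^3(q_k\theta-p_k)=\frac{(-1)^kq_k^2}{a_{k+1}+O(1)}=(-1)^k\lambda_k+o(1).$$
So every $\lambda\in E$ occurs in (7.2).

Conversely, suppose (7.2) holds with $\lambda\in[0,\frac14]$. Eventually $|\theta-p/q|<1/(2q^2)$. By Legendre's criterion, $(p,q)=j(p_k,q_k)$ for some integer $j\ge1$. Here $k\to\infty$, because $\theta$ is irrational. Thus
$$q^3(q\theta-p)=j^4\bigl((-1)^k\lambda_k+o(1)\bigr).$$
Since $\lambda_k\ge\frac18$, eventually $j=1$ and $k$ is even. Hence $\lambda\in E$. This proves the first assertion.

**Nondefinability.** Suppose the limits at infinity are exactly the sets $\pi(Y_u)$, for a definable family $(Y_u)$. The set $\pi^{-1}(Z_{1/4})$ is a countable, locally finite, disjoint union of closed semialgebraic strips $W_{1/4}\gamma$. Any $Y_u$ contained in it has finitely many connected components, so it lies in finitely many strips.

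For each finite union of strips, the set of $u$ such that $Y_u$ lies in that union is definable. On this set, the number $\lambda$ with $\pi(Y_u)=Z_\lambda$ is a definable function of $u$: it is the supremum on $Y_u$ of the strip coordinate $\zeta$.

Therefore $E$ is a countable union of definable subsets of $\mathbb R$. It is then countable or contains an interval, so it is not a Cantor set. ∎
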